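\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\qB}{\mathcal{B}}
\newcommand{\qC}{\mathcal{C}}
\newcommand{\qD}{\mathcal{D}}
\newcommand{\qE}{\mathcal{E}}
\newcommand{\qG}{\mathcal{G}}
\newcommand{\qH}{\mathcal{H}}
\newcommand{\qK}{\mathcal{K}}
\newcommand{\qL}{\mathcal{L}}
\newcommand{\qM}{\mathcal{M}}
\newcommand{\qN}{\mathcal{N}}
\newcommand{\qS}{\mathcal{S}}
\newcommand{\qW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\eins}{\mathbf{1}}
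\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Extensions of Weak Markov Processes\\ in Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Gohm, the extensions of one discrete weak Markov process by another are classified by the contractions between two wandering subspaces. We classify extensions over an arbitrary product system, in discrete or continuous time, by contractive intertwiners, and we determine exactly when contractions between Hilbert spaces still suffice. In continuous time this happens if and only if the product system has a unit whose random closed set is almost surely well-ordered. The same condition is necessary and sufficient for the Beurling-Lax theorem. It holds for all systems of type I, for some but not all systems of type II, and for no system of type III. Over every system of type III there are two processes whose extensions form the unit ball of a von Neumann algebra without a type I summand. As an application we correct and extend the criteria for observability by a subprocess.
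\end{abstract}

\section{Introduction}

The weak Markov processes of Bhat and Parthasarathy \cite{BP95} describe the evolution of an open quantum system in terms of Hilbert space geometry. Such a process is determined by an internal space $\fh$ and by contractions
\[
A_t\colon \fh\to\fh\otimes E_t,\qquad A_{s+t}=(A_s\otimes\eins)A_t ,
\]
where the product system $E=(E_t)$ models the surrounding field. A subprocess corresponds to a decomposition $\fh=\fg\oplus\fk$ for which
\[
A_t=\begin{pmatrix} A^\qG_t & Y_t\\ 0& A^\qK_t\end{pmatrix}.
\]
The process is then an extension of a quotient process on $\fk$ by a subprocess on $\fg$. One wants to know which corners $Y_t$ are possible if the diagonal is prescribed.

In discrete time the answer is the main theorem of Gohm's paper \cite[Theorem 4.3]{Go15}: extensions correspond bijectively to contractions $\gamma\colon\qE^\fk_*\to\qE^\fg$ from an output space of the quotient to an input space of the subprocess. This is closely related to the structure of contractive liftings, see \cite[Chapter IV, Lemma 2.1]{FF90} and \cite[Proposition 3.1]{DG11}. Further work on liftings, such as \cite{De10,DGH,BDHR}, also concerns discrete time. Gohm suggests continuous product systems as the route to continuous time but does not pursue it, and we know of no later treatment. The obstacle is that there is no first time step from which to obtain defect operators and wandering subspaces. In this paper we solve the problem for all product systems, and we find out for which of them the solution keeps the form it has in discrete time.

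In Section 2 we attach to a process its input representation, which replaces the wandering subspace. In Section 3 we show that extensions always correspond to the contractive intertwiners from the quotient process into the input representation of the subprocess. This step is elementary. It exhibits Gohm's contractions as one direct summand of the parameter space. There is a second summand, which vanishes in discrete time because of the Wold decomposition. In continuous time no such general reason is available, compare Arveson's study of singular representations \cite{Ar89}.

Our main result, Theorem \ref{thm:main} in Section 4, says that the second summand vanishes for all pairs of processes if and only if $E$ has a unit whose random closed set, in the sense of Tsirelson \cite{Ts00} and Liebscher \cite{Li09}, is well-ordered. In all other cases no choice of input and output spaces can give a classification by contractions. The theorem also identifies the continuous product systems for which the Beurling-Lax theorem holds. That theorem is due to Lax \cite{La59} for the trivial system and to Popescu \cite{Po89b} in discrete time, see \cite{MS99} for correspondences. Our condition lies strictly between type I and the existence of a unit, and it depends on the direction of time.

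For the necessity of the condition we construct invariant subspaces from quantum stopping times. The Beurling-Lax theorem then becomes a strong Markov property, of the kind proved for Fock space by Parthasarathy and Sinha \cite{PS87}. If there is a unit then a classical stopping time suffices to violate it, as we show in Section 5. Without a unit there is no random set to work with. In Section 6 we show that in this case one can stop in such a way that past and future share a Bell pair on each of infinitely many scales, and that this produces a parameter algebra without a type I summand.

Finally, in Section 7 we apply the classification to observability. Here we also give examples which show that some of the equivalences stated in \cite[Theorem 6.3]{Go15} need additional hypotheses.

\section{Weak Markov Processes over Product Systems}

All Hilbert spaces are separable, and time runs through $\mathbb{N}_0$ or $[0,\infty)$. A \emph{product system} is a measurable family of non-zero Hilbert spaces $E_t$, with $E_0=\Cset$ and with an associative measurable multiplication which identifies $E_s\otimes E_t$ with $E_{s+t}$, see \cite{Ar03}. In discrete time $E_n=\mathcal{P}^{\otimes n}$. We regard $\qB(E_s)$ as a subalgebra of $\qB(E_t)$ for $s\le t$, by $c\mapsto c\otimes\eins$. For $c\in\qB(E_\delta)$ we write
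\[
c^{[s]}:=\eins_{E_s}\otimes c\in\qB(E_{s+\delta}).
\]
A \emph{unit} is a measurable family of vectors $u_t\in E_t$ with $u_su_t=u_{s+t}$. We always assume $\|u_t\|=1$. A continuous product system is of type I if it is generated by its units, of type III if it has none, and of type II otherwise.

A \emph{representation} on $\qH$ is a measurable family of isometries $V_t\colon\qH\otimes E_t\to\qH$ with $V_0=\eins$ and $V_{s+t}=V_t(V_s\otimes\eins)$. We write $\xi x:=V_t(\xi\otimes x)$. Thus new factors are attached on the right, as in \cite{Go15}. This is opposite to the convention of \cite{Ar03}, and the difference matters in Section 4. The representation is \emph{unital} if all $V_t$ are unitary and \emph{pure} if $V_tV_t^*\to0$ strongly as $t\to\infty$.

An \emph{intertwiner} between two representations is a bounded operator $T$ such that
\[
T(\xi x)=(T\xi)x\quad\text{and}\quad T^*(\eta x)=(T^*\eta)x
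\]
for all $\xi,\eta,x$. We denote the space of intertwiners by $\Hom(\qH_1,\qH_2)$. Note that $\Hom(\qH,\qH)$ is a von Neumann algebra.

For a closed subspace $\qS$ let $P_\qS$ be its projection, let $[\qS E_t]=V_t(\qS\otimes E_t)$, and let $[\qS E]$ be the closed span of all $[\qS E_t]$, $t\ge0$. We call $\qS$ \emph{invariant} if $[\qS E]=\qS$, \emph{co-invariant} if $\qS^\perp$ is invariant, and \emph{reducing} if both hold, that is, if $P_\qS$ is an intertwiner. For a co-invariant subspace $\fh$ we put $A_t:=V_t^*|_\fh\colon\fh\to\fh\otimes E_t$. The following facts are standard in dilation theory.

\begin{Lemma}\label{lem:min}
If $\fh$ is co-invariant then $[\fh E]$ is reducing. The operators $A_t$ determine the representation on $[\fh E]$ up to a unique unitary intertwiner which fixes $\fh$.
\end{Lemma}

\begin{proof}
Let $\xi\in\fh$ and $x\in E_s$. If $s>t$ then $V_t^*(\xi x)\in[\fh E_{s-t}]\otimes E_t$. If $s\le t$ then $V_t^*(\xi x)=A_{t-s}\xi\otimes x\in\fh\otimes E_t$. So $[\fh E]$ is co-invariant. For $s\le t$, $\eta\in\fh$ and $y\in E_t$ we also get $\langle\xi x,\eta y\rangle=\langle A_{t-s}\xi\otimes x,\eta\otimes y\rangle$, and the second assertion follows.
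\end{proof}

\begin{Definition}
A \emph{process} is a triple $\bG=(\qG,V,\fg)$, where $V$ is a representation on $\qG$ and $\fg$ is a co-invariant subspace with $[\fg E]=\qG$. Its \emph{input representation} is the restriction of $V$ to the invariant subspace $\qL=\qG\ominus\fg$.
\end{Definition}

In discrete time these are the processes of \cite{Go15}. If $\fg$ is one-dimensional and comes from a unit then the input representation is a relative of Powers' boundary representation, see \cite{Pw03}.

Write $W_t$ for the restriction of $V_t$ to $\qL\otimes E_t$, regarded as a map into $\qL$, and put
\[
D_t:=P_\qL V_t|_{\fg\otimes E_t}\colon\fg\otimes E_t\to\qL .
\]

\begin{Lemma}\label{lem:input}
\begin{itemize}
\item[(a)] The ranges of the $D_t$ are total in $\qL$. We have $W_r^*D_t=D_{t-r}\otimes\eins$ for $r\le t$ and $W_r^*D_t=0$ for $r\ge t$. In particular input representations are pure.
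\item[(b)] An invariant subspace of an input representation is again an input representation.
\end{itemize}
\end{Lemma}

\begin{proof}
Totality follows from $[\fg E]=\qG$. For $\eta\in\qL$, $\xi\in\fg$, $x\in E_{t-r}$ and $y,y'\in E_r$ we have $\langle\eta y',\xi xy\rangle=\langle\eta,\xi x\rangle\langle y',y\rangle$. This is the first formula, and the second follows because $D_0=0$. If $\qS\subset\qL$ is invariant then $\qG\ominus\qS$ is co-invariant and contains $\fg$. So $(\qG,V,\qG\ominus\qS)$ is a process with input representation $\qS$.
\end{proof}

In continuous time we need some known continuity properties of product systems, compare \cite{Ar03,Li09}. We include the short proofs.

\begin{Lemma}\label{lem:cont}
Let time be continuous and $T>0$.
\begin{itemize}
\item[(a)] For $c\in\qB(E_\delta)$ the map $[0,T-\delta]\ni s\mapsto c^{[s]}\in\qB(E_T)$ is strongly continuous.
\item[(b)] The operators of the form $c^{[s]}$ with $s>0$ generate $\qB(E_T)$ as a von Neumann algebra.
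\item[(c)] There are vectors $e_h\in E_h$ of norm one, $0<h<1$, such that the projections $q_h$ onto $\Cset e_h$ converge strongly to $\eins$ on each $E_T$ as $h\to0$. If $u$ is a unit we can take $e_h=u_h$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The unitaries $U_s(yx)=xy$, where $x\in E_s$ and $y\in E_{T-s}$, extend to a periodic one-parameter group on $E_T$. It is weakly measurable and hence strongly continuous, and $c^{[s]}=U_scU_s^*$.

(b) The generated algebra contains $\eins\otimes\qB(E_{T/2})$, and by (a) it contains $\qB(E_{T/2})\otimes\eins$.

(c) Take $x\in E_1$ of norm one, with projection $q$. Let $\rho_h$ and $\rho_h'$ be the reduced density operators of $x$ on the two factors of $E_h\otimes E_{1-h}$. In $E_2$ we have
\[
\|q^{[h]}(xx)\|^2=\langle x,(\rho_h'\otimes\rho_h)x\rangle\le\|\rho_h\| .
\]
By (a) the left side tends to $1$. Let $e_h$ be an eigenvector for the largest eigenvalue of $\rho_h$. Then $q_hx\to x$. The vectors $y\in E_1$ with $q_hy\to y$ form a closed subspace which is invariant under all $c^{[s]}$ with $s>0$. By (b) it is $E_1$. Strong convergence of a bounded family is unaffected by adding or removing a tensor factor $\eins$, so it holds on each $E_T$. For a unit take $x=u_1$.
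\end{proof}

The \emph{regular representation} acts on the space $L^2(E)$ of square integrable sections, which in discrete time is the full Fock space. For $x\in E_r$ it is given by $(fx)(t)=f(t-r)x$ if $t\ge r$, and $(fx)(t)=0$ otherwise. We call a representation \emph{regular} if it is unitarily equivalent to $\qN\otimes L^2(E)$ for some Hilbert space $\qN$. The next lemma is due to Arveson \cite{Ar90}.

\begin{Lemma}\label{lem:irr}
$\Hom(L^2(E),L^2(E))=\Cset\eins$.
\end{Lemma}

\begin{proof}
An intertwiner $T$ commutes with $V_rV_r^*$, which is multiplication by the indicator function of $[r,\infty)$. So $(Tf)(t)=T(t)f(t)$, and for each $r$ we have $T(t+r)=T(t)\otimes\eins$ for almost all $t$. In discrete time this gives $T=T(0)\eins$. In continuous time Fubini's theorem shows that, for almost all $t$, we have $T(t)=T(s)\otimes\eins$ for almost all $s<t$. By Lemma \ref{lem:cont}(b) such a $T(t)$ is a scalar, and this scalar is almost everywhere constant.
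\end{proof}

Together with Lemma \ref{lem:min} this shows that every proper invariant subspace of $L^2(E)$ is an input representation.

For any representation $\qH$ the space $\qW(\qH):=\Hom(L^2(E),\qH)$ is now a Hilbert space, with $\langle S,T\rangle\eins=S^*T$. The map $T\otimes f\mapsto Tf$ is an isometric intertwiner, so
\[
\qH=\big(\qW(\qH)\otimes L^2(E)\big)\oplus\qH^e,\qquad\Hom(L^2(E),\qH^e)=0 .
\]
We call the reducing subspace $\qH^e$ the \emph{exceptional part}. It is zero if and only if $\qH$ is regular. By Lemma \ref{lem:irr},
\begin{equation}\label{eq:hom}
\Hom(\qH_1,\qH_2)=\qB\big(\qW(\qH_1),\qW(\qH_2)\big)\oplus\Hom(\qH_1^e,\qH_2^e).
\end{equation}
In discrete time the decomposition of $\qH$ is the Wold decomposition \cite{Po89a}. There $\qW(\qH)$ is identified with $\ker V_1^*$, and $\qH^e$ is the unital part.

\section{$\Gamma$-Extensions}

Fix two processes $\bG=(\qG,V^\qG,\fg)$ and $\bK=(\qK,V^\qK,\fk)$ over $E$, and let $\qL=\qG\ominus\fg$.

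\begin{Definition}
An \emph{extension} of $\bK$ by $\bG$ is a process $(\qH,V,\fh)$ with $\fh=\fg\oplus\fk$ such that
\[
A_t|_\fg=A_t^\qG,\qquad (P_\fk\otimes\eins)A_t|_\fk=A_t^\qK .
\]
Two extensions are \emph{equivalent} if they have the same operators $A_t$. We write $\Ext(\bK,\bG)$ for the set of equivalence classes.
\end{Definition}

In discrete time this is a restatement of the definition by short exact sequences in \cite[Section 4]{Go15}. In an extension $\fg$ is co-invariant, and $\fk$ is co-invariant for the restriction of $V$ to $\qH\ominus\fg$. By Lemma \ref{lem:min} we can therefore identify $\qG$ with $[\fg E]$ and $\qK$ with $[\fk E]\subset\qH\ominus\fg$.

\begin{Theorem}\label{thm:ext}
For every product system, in discrete or continuous time, the assignment
\[
(\qH,V,\fh)\mapsto\Gamma:=P_\qL|_\qK
\]
induces a bijection from $\Ext(\bK,\bG)$ onto the closed unit ball of $\Hom(\qK,\qL)$. The extension with parameter $\Gamma$ is given by
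\begin{equation}\label{eq:corner}
A_t=\begin{pmatrix}A_t^\qG& D_t^*\,\Gamma|_\fk\\0&A_t^\qK\end{pmatrix}.
\end{equation}
\end{Theorem}

\begin{proof}
Given an extension, restrict $V$ to $\qM:=\qH\ominus\fg$. By Lemma \ref{lem:min} the subspace $\qK$ reduces this restriction. So does $\qL$, because both $\qL$ and $\qM\ominus\qL=\qH\ominus\qG$ are invariant. Hence $\Gamma$ is a contractive intertwiner. For $\xi\in\fg$, $x\in E_t$ and $\kappa\in\fk$ we have
\[
\langle\xi\otimes x,A_t\kappa\rangle=\langle\xi x,\kappa\rangle=\langle D_t(\xi\otimes x),\Gamma\kappa\rangle ,
\]
which gives \eqref{eq:corner}. So $\Gamma$ determines the equivalence class. Conversely, equivalent extensions are connected by a unitary intertwiner which fixes $\fh$. It also fixes $\qG$ and $\qK$, so the two extensions have the same $\Gamma$.

Now let a contractive intertwiner $\Gamma$ be given. Then $\Delta:=(\eins-\Gamma^*\Gamma)^{1/2}$ belongs to $\Hom(\qK,\qK)$, and $\qD:=\overline{\Delta\qK}$ is reducing. Put
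\[
\qH:=\qG\oplus\qD,\qquad V:=V^\qG\oplus V^\qK|_\qD,\qquad
\iota:=\begin{pmatrix}\Gamma\\ \Delta\end{pmatrix}\colon\qK\to\qM:=\qL\oplus\qD .
\]
The map $\iota$ is an isometric intertwiner. With $\fh:=\fg\oplus\iota\fk$ the subspace
\[
\qH\ominus\fh=(\qM\ominus\iota\qK)\oplus\iota(\qK\ominus\fk)
\]
is invariant. Further $[\fh E]$ contains $\qG$ and $\iota\qK$, and hence $\qD$. So $(\qH,V,\fh)$ is an extension, and its parameter is $P_\qL\iota=\Gamma$.
\end{proof}

We define the \emph{input space} of $\bG$ and the \emph{output space} of $\bK$ by $\qE^\fg:=\qW(\qL)$ and $\qE^\fk_*:=\qW(\qK)$. By \eqref{eq:hom} an extension corresponds to a pair of contractions
\begin{equation}\label{eq:pair}
\Gamma=(\gamma\otimes\eins)\oplus\Gamma^e,\qquad
\gamma\in\qB(\qE^\fk_*,\qE^\fg),\quad\Gamma^e\in\Hom(\qK^e,\qL^e).
\end{equation}
If $\Gamma^e=0$ we speak of a \emph{$\gamma$-extension}.

Remark: In discrete time $\qE^\fg$ and $\qE^\fk_*$ are the wandering subspaces of \cite{Go15}, and $\qL^e=0$ because $\qL$ is pure. So in this case Theorem \ref{thm:ext} reduces to \cite[Theorem 4.3]{Go15}.

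\section{Well-Ordered Units}

In Sections 4 to 6 time is continuous. Let $u$ be a unit and let $p_t$ be the projection onto $\Cset u_t$. The closed subsets $F$ of $[0,T]$ form a compact metric space under the Hausdorff metric, with $\emptyset$ as an isolated point. By \cite[Theorem 3.16]{Li09} there is a unique projection-valued Borel measure $J=J_T$ on this space, with values in $\qB(E_T)$, such that
\begin{equation}\label{eq:J}
J\{F\colon F\cap[s,t]=\emptyset\}=p_{t-s}^{[s]}\qquad(0\le s<t\le T).
\end{equation}
We think of $F$ as the random set of times at which the field deviates from $u$.

\begin{Definition}
The unit $u$ is \emph{well-ordered} if, for every $T$, the measure $J_T$ is concentrated on a Borel set whose members contain no strictly decreasing infinite sequence.
\end{Definition}

\begin{Theorem}\label{thm:main}
For a continuous product system $E$ the following assertions are equivalent:
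\begin{itemize}
\item[(1a)] Every extension of processes over $E$ is a $\gamma$-extension.
\item[(1b)] It is possible to assign Hilbert spaces $\mathcal{U}(\bG)$ and $\mathcal{Y}(\bK)$ to all processes in such a way that $\Ext(\bK,\bG)$ is always in bijection with the set of contractions from $\mathcal{Y}(\bK)$ to $\mathcal{U}(\bG)$.
\item[(2)] Every input representation is regular.
\item[(3a)] (Beurling-Lax theorem.) For every Hilbert space $\qN$, each invariant subspace of $\qN\otimes L^2(E)$ is the range of an isometry $\Theta$, defined on some $\qN'\otimes L^2(E)$, such that $\Theta(fx)=(\Theta f)x$ for all $f$ and $x$.
\item[(3b)] Assertion (3a) holds for $\qN=\Cset$.
\item[(4a)] $E$ has a well-ordered unit.
\item[(4b)] $E$ has a unit, and all its units are well-ordered.
\end{itemize}
\end{Theorem}

Let us look at examples before the proof. A system with a unit is of type I if and only if $F$ is almost surely finite, see \cite[Proposition 3.33]{Li09} and also \cite{BLM18}. So the assertions hold for type I. They also hold for the type II systems of \cite[Section 5]{Ts00}, whose random sets come from exploding jump processes and are well-ordered but can be infinite. They fail for the system built from the zeros of Brownian motion in \cite[Section 1]{Ts00}, and they fail for all systems of type III. Reversing the multiplication of $E$ reflects $F$, and a set which is well-ordered in both directions is finite. This gives the following characterization of type I.

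\begin{Corollary}
$E$ is of type I if and only if the assertions of Theorem \ref{thm:main} hold both for $E$ and for its opposite system.
\end{Corollary}

We begin the proof with the sufficiency of (4a).

\begin{Proposition}\label{prop:suff}
If $E$ has a well-ordered unit $u$ then every input representation is regular.
\end{Proposition}

\begin{proof}
The exceptional part of an input representation is an input representation, by Lemma \ref{lem:input}(b). So it is enough to show that $\Hom(L^2(E),\qL)\ne0$ for every non-zero input representation $\qL=\qG\ominus\fg$. Consider the closed subspace
\[
\qL^0:=\{\eta\in\qL\colon W_t^*\eta\in\qL\otimes u_t\text{ for all }t>0\}.
\]

We first prove that $\qL^0\ne0$. Assume the contrary. Choose $T>0$, $\xi\in\fg$ and $x\in E_T$ with $D_T(\xi\otimes x)\ne0$. By inner regularity we can arrange that $x=J(\qC)x$, where $\qC$ is a compact family of well-ordered sets. We construct times $T=s_0>s_1>\dots>0$ such that, with
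\[
x_m:=\prod_{k=1}^m\big(\eins-p^{[s_k]}_{s_{k-1}-s_k}\big)\,x ,
\]
the vector $\zeta_m:=(D_{s_m}\otimes\eins)(\xi\otimes x_m)\in\qL\otimes E_{T-s_m}$ is non-zero for each $m$. This holds for $m=0$. Suppose that $\zeta_m\ne0$. The operators $(\eins\otimes(\eins-p_r))W_r^*$, $r>0$, have common kernel $\qL^0=0$. So there is an $r>0$ with
\[
\big((\eins\otimes(\eins-p_r))W_r^*\otimes\eins\big)\zeta_m\ne0 .
\]
By Lemma \ref{lem:input}(a) we must have $r<s_m$, and with $s_{m+1}:=s_m-r$ this vector is $\zeta_{m+1}$.

In particular $x_m\ne0$ for all $m$. By \eqref{eq:J} it follows that the compact sets
\[
\{F\in\qC\colon F\cap[s_k,s_{k-1}]\ne\emptyset\text{ for }k=1,\dots,m\}
\]
are non-empty. They decrease, so some $F\in\qC$ meets all the intervals $[s_k,s_{k-1}]$. Choosing a point of $F$ in every second interval we obtain a strictly decreasing sequence, a contradiction.

Now $S_t\eta:=\eta u_t$ defines a measurable, hence strongly continuous, semigroup of isometries on $\qL$. It is pure because $\qL$ is pure. For $\eta\in\qL^0$ we have $W_t^*\eta=S_t^*\eta\otimes u_t$. From $W_{t+s}^*=(W_t^*\otimes\eins)W_s^*$ we see that $S_s^*\qL^0\subset\qL^0$. Also $S_s\qL^0\subset\qL^0$, since $W_t^*(\eta u_s)$ equals $W_{t-s}^*\eta\otimes u_s$ for $t\ge s$ and $\eta u_{s-t}\otimes u_t$ for $t<s$. By Cooper's theorem \cite{Co47} a pure semigroup of isometries is a multiple of the right shift on $L^2(0,\infty)$. Hence there is an isometry $i\colon L^2(0,\infty)\to\qL^0$ with
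\[
W_t^*\,i(g)=i\big(g(\cdot+t)\big)\otimes u_t .
\]
In the regular representation the isometry $i_0(g)(t):=g(t)u_t$ satisfies the same relation. So the ranges of $i$ and $i_0$ are co-invariant and have the same operators $A_t$. By Lemma \ref{lem:min} they generate equivalent reducing subspaces, and by Lemma \ref{lem:irr} the second of these is $L^2(E)$. Thus $\Hom(L^2(E),\qL)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:suff} is (4a)$\Rightarrow$(2). From \eqref{eq:pair} we get (2)$\Rightarrow$(1a)$\Rightarrow$(1b).

To prove (1b)$\Rightarrow$(2), suppose that some input representation has an exceptional part $\qL_1\ne0$. Let $\qL_0:=[L^2(E)E_1]\simeq E_1\otimes L^2(E)$, a regular proper invariant subspace of $L^2(E)$. For $i=0,1$ there is a process $\bG_i$ with input representation $\qL_i$, and there is the process $\bK_i$ with $\qK_i=\fk_i=\qL_i$. By Theorem \ref{thm:ext} both sets $\Ext(\bK_i,\bG_i)$ have more than one element. Under (1b) the spaces $\mathcal{Y}(\bK_0)$ and $\mathcal{U}(\bG_1)$ are therefore non-zero, and $\Ext(\bK_0,\bG_1)$ has more than one element. This contradicts $\Hom(\qL_0,\qL_1)=0$.

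Assertion (3a) says that every invariant subspace $\qS$ of $\qN\otimes L^2(E)$ is regular. With $\fg:=\qS^\perp$ and $\qG:=[\fg E]$ we have $\qS=(\qG\ominus\fg)\oplus\qG^\perp$. The second summand is reducing and hence regular by Lemma \ref{lem:irr}. So (2) implies (3a).

The implications (3a)$\Rightarrow$(3b) and (4b)$\Rightarrow$(4a) are trivial. The remaining implication (3b)$\Rightarrow$(4b) follows from Proposition \ref{prop:spatial} and Theorem \ref{thm:III} below.
\end{proof}

\section{Invariant Subspaces from Stopping Times}

By a \emph{stopping time} we mean an operator $\tau\in\qB(E_1)$ with $0\le\tau\le\eins$ whose spectral projections satisfy
\[
Q_t:=\eins_{\{\tau<t\}}\in\qB(E_t)\qquad(t>0).
\]
We put $Q_t=0$ for $t\le0$. Because $Q_t$ increases with $t$,
\[
\qL_\tau:=\{f\in L^2(E)\colon Q_tf(t)=f(t)\text{ for almost all }t\}
\]
is an invariant subspace. It contains all sections supported in $(2,\infty)$. These are spanned by the sections $(v\cdot g)(t):=v\,g(t-2)$ with $v\in E_2$ and $g\in L^2(E)$.

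We need operators which observe the field just after $\tau$ and which are defined in terms of the representation alone. Let $W$ be any representation and $P_r:=W_rW_r^*$. For a self-adjoint contraction $c\in\qB(E_\delta)$ and $\eps>0$ put
\[
X(c,\eps):=\sum_{k\in\mathbb{N},\ k\eps\ge\delta}
W_{k\eps}\big((\eins-P_\eps)\otimes c\otimes\eins_{E_{k\eps-\delta}}\big)W_{k\eps}^* .
\]
The $k$-th term is supported by $P_{k\eps}-P_{(k+1)\eps}$. So $X(c,\eps)$ is a self-adjoint contraction, and it is a projection if $c$ is. It follows from the definition that $TX(c,\eps)=X(c,\eps)T$ for every intertwiner $T$.

On $\qL_\tau$ we have $(W_r^*f)(t)=(Q_t\otimes\eins)f(t+r)$. Hence $P_\eps$ multiplies $f(t)$ by $Q_{t-\eps}$, and $X(c,\eps)$ multiplies $f(t)$ by
\begin{equation}\label{eq:X}
X_t(c,\eps)=\sum_{s\in t+\eps\mathbb{Z},\ 0<s\le t-\delta}\eins_{\{s-\eps\le\tau<s\}}\;c^{[s]} .
\end{equation}
In words, $c$ is applied at the first point of the grid $t+\eps\mathbb{Z}$ after $\tau$. If $t\ge2$ and $\delta+\eps\le1$ then the condition $s\le t-\delta$ removes only vanishing terms, and $X_t(c,\eps)\in\qB(E_2)$.

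\begin{Proposition}\label{prop:spatial}
If $E$ has a unit $u$ which is not well-ordered then $L^2(E)$ has an invariant subspace which is not regular.
\end{Proposition}

\begin{proof}
After rescaling time we may assume that the condition on $J_T$ fails for $T=1$. Let $\mu$ be a probability measure with the same null sets as $J=J_1$. For countable ordinals define Borel functions of $F$ by
\[
\tau_0=0,\qquad\tau_{\alpha+1}=\inf\big((F\cap(\tau_\alpha,1])\cup\{1\}\big),\qquad
\tau_\lambda=\sup_{\alpha<\lambda}\tau_\alpha\ \text{ for limits }\lambda .
\]
For $t\le1$, with $r$ and $r'$ running through the positive rationals,
\[
\{\tau_{\alpha+1}<t\}=\bigcup_{r<r'<t}\{\tau_\alpha<r\}\cap\{F\cap[r,r']\ne\emptyset\},\qquad
\{\tau_\lambda<t\}=\bigcup_{r<t}\,\bigcap_{\alpha<\lambda}\{\tau_\alpha<r\}.
\]
By induction and \eqref{eq:J} we get $J\{\tau_\alpha<t\}\in\qB(E_t)$. So $\int\tau_\alpha\,dJ$ is a stopping time, which we also denote by $\tau_\alpha$.

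The numbers $\int\tau_\alpha\,d\mu$ are non-decreasing in $\alpha$, and they cannot increase strictly at uncountably many steps. Hence $\tau_{\alpha+1}=\tau_\alpha$ almost surely for some $\alpha$. Put $\tau:=\tau_\alpha$. If $\tau(F)=1$ and $z\in F$, then the least $\beta$ with $\tau_\beta(F)\ge z$ satisfies $\tau_\beta(F)=z$. In this case $F\subset\{\tau_\beta(F)\colon\beta\le\alpha\}$ is well-ordered. It follows that $B:=\{\tau<1-\delta_0\}$ has positive measure for some $\delta_0>0$. Almost surely on $B$ the point $\tau$ is a limit of points of $F$ from the right.

Choose $0\ne v\in J(B)E_1$ and $0\ne g\in L^2(E)$, and let $f:=(vu_1)\cdot g\in\qL_\tau$. Let $\eps<\delta<\delta_0/2$. If $s-\eps\le\tau<s$ then $[s,s+\delta]$ contains $[\tau+\eps,\tau+\delta]$. So \eqref{eq:X} and \eqref{eq:J} give
\[
\|X(p_\delta,\eps)f\|^2\le\|g\|^2\,\big\langle v,J\{F\cap[\tau+\eps,\tau+\delta]=\emptyset\}v\big\rangle .
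\]
For each fixed $\delta$ the right side tends to $0$ as $\eps\to0$.

This cannot happen for a non-zero vector in a regular representation. Indeed, $L^2(E)$ is the space $\qL_\tau$ for the stopping time $0$. There, for $\eps<\delta$ and $t>2\delta$, formula \eqref{eq:X} has a single term $p_\delta^{[s]}$ with $0<s\le\eps$, and $p_\delta^{[s]}\ge p_{2\delta}$. By Lemma \ref{lem:cont}(c) and dominated convergence,
\[
\lim_{\delta\to0}\ \inf_{\eps<\delta}\|X(p_\delta,\eps)f'\|=\|f'\|
\]
for all $f'\in L^2(E)$, and hence for all $f'\in\qN\otimes L^2(E)$. So $\qL_\tau$ is not regular.
\end{proof}

\section{Product Systems without Units}

For type III we can prove more than the failure of regularity.

\begin{Theorem}\label{thm:III}
If $E$ has no unit then there is a stopping time $\tau$ such that the von Neumann algebra $M=\Hom(\qL_\tau,\qL_\tau)$ has no non-zero abelian projection, that is, no summand of type I. In particular $\qL_\tau$ is not regular, and there are processes $\bG$ and $\bK$ such that $\Ext(\bK,\bG)$ is the unit ball of $M$.
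\end{Theorem}

A non-zero vector in $E_h$ is \emph{decomposable} if it is an elementary tensor in $E_s\otimes E_{h-s}$ for every $0<s<h$. We use the known fact that a system without units has no decomposable vectors. (Otherwise they span a non-zero product subsystem, which is measurable by \cite[Theorem 5.7]{Li09} and of type I by Arveson's theorem on decomposable systems \cite{Ar97}.) In particular $\dim E_t>1$ for all $t>0$, and then $\dim E_t=\infty$ because the dimension is multiplicative.

The idea is to turn the resulting entanglement between past and future into Bell pairs. The splitting step in Lemma \ref{lem:bell} is a form of entanglement concentration as in \cite{LP01}. The final estimate is of the type of the CHSH inequality \cite{CHSH}, whose relation to the type of von Neumann algebras is familiar from \cite{SW87}.

\begin{Definition}
A \emph{Bell scheme} is a finite family, indexed by $\nu$, consisting of
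\begin{itemize}
\item times $t_\nu>0$ and mutually orthogonal projections $R_\nu\in\qB(E_{t_\nu})$,
\item self-adjoint operators $y_{\nu,1},y_{\nu,2}\in\qB(E_{t_\nu})$ which anticommute and satisfy $y_{\nu,1}^2=y_{\nu,2}^2=R_\nu$,
\item times $\delta_\nu>0$ and self-adjoint contractions $c_{\nu,1},c_{\nu,2}\in\qB(E_{\delta_\nu})$.
\end{itemize}
Its \emph{Bell operator} is $w:=\sum_{\nu,i}y_{\nu,i}\,c_{\nu,i}^{[t_\nu]}$. It is self-adjoint and $\|w\|\le2$.
\end{Definition}

\begin{Lemma}\label{lem:bell}
Suppose that $E$ has no unit. For each $0<h<1$ there is a Bell scheme with $t_\nu+\delta_\nu=h$ for all $\nu$, such that the Bell operators $w_h$ converge strongly to $2$ on each $E_T$ as $h\to0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:cont}(c) it is enough to achieve $\|(2-w_h)e_h\|\le h$. Put $\beta:=h/8$.

For a partition $\pi$ of $[0,h]$, with points $0=s_0<\dots<s_N=h$, let $\Pi_\pi$ be the set of products $x_1\cdots x_N$ with $x_k\in E_{s_k-s_{k-1}}$ and $\|x_k\|\le1$. Multiplication is weakly continuous on bounded sets, so $\Pi_\pi$ is weakly compact. The weakly compact sets $\{x\in\Pi_\pi\colon|\langle x,e_h\rangle|\ge\beta\}$ decrease under refinement of $\pi$, and a vector in all of them would be decomposable. Hence one of them is empty, and we fix its partition. Choose a vector $a$ of norm one in the algebraic tensor product of the $E_{s_k-s_{k-1}}$ with $\|a-e_h\|\le\beta$. Then
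\begin{equation}\label{eq:overlap}
|\langle x,a\rangle|\le2\beta\qquad(x\in\Pi_\pi).
\end{equation}

We claim that every vector $b\in E_r\otimes\qN$ of finite Schmidt rank, where $r>0$, can be written as a finite sum
\begin{equation}\label{eq:split}
b=g\otimes b_0+\sum_{l\ge1} m_l\,(g_l\otimes b_l+g_l'\otimes b_l').
\end{equation}
Here $m_l>0$, the vectors $g,g_l,g_l'$ together form an orthonormal system, each pair $b_l,b_l'$ is orthonormal, and $b_0$ is zero or a multiple of a Schmidt vector of $b$. To see this, let $\rho$ be the reduced density operator of $b$ on $\qN$. As long as two of its eigenvalues are positive, subtract the smaller one from both. After finitely many steps at most one positive eigenvalue remains, and we have written
\[
\rho=|b_0\rangle\langle b_0|+\sum_{l\ge1} m_l^2\big(|b_l\rangle\langle b_l|+|b_l'\rangle\langle b_l'|\big).
\]
Since $\dim E_r=\infty$ we can choose an orthonormal system $g,g_l,g_l'$ of the required size. The right side of \eqref{eq:split} then has the reduced density operator $\rho$. It therefore differs from $b$ by a unitary on $E_r$, which we absorb into the orthonormal system. This proves the claim.

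Apply \eqref{eq:split} to $a$ at the cut $s_1$, then to the resulting vector $b_0$ at the cut $s_2$, and so on up to $s_{N-1}$. At each step $b_0$ lies in the algebraic tensor product of the remaining factors. Let $g^{(k)}$ be the vector $g$ of step $k$. We obtain
\[
a=a'+\sum_\nu m_\nu(\phi_\nu b_\nu+\phi_\nu'b_\nu'),\qquad a'=g^{(1)}\cdots g^{(N-1)}b_0 ,
\]
where for $\nu=(k,l)$ we put $t_\nu:=s_k$ and
\[
\phi_\nu:=g^{(1)}\cdots g^{(k-1)}g_l,\qquad\phi_\nu':=g^{(1)}\cdots g^{(k-1)}g_l' .
\]
Let $R_\nu\in\qB(E_{t_\nu})$ be the projection onto the span of $\phi_\nu$ and $\phi_\nu'$. These projections are mutually orthogonal and annihilate $a'$. Hence $\|a'\|^2=\langle a',a\rangle$, and \eqref{eq:overlap} gives $\|a'\|\le2\beta$.

Let $y_{\nu,1}$ and $y_{\nu,2}$ act as
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
on the basis $\phi_\nu,\phi_\nu'$, and as zero on its orthogonal complement. Define $c_{\nu,1},c_{\nu,2}\in\qB(E_{h-t_\nu})$ in the same way from $b_\nu,b_\nu'$. Then $y_{\nu,i}\otimes c_{\nu,i}$ fixes $\phi_\nu b_\nu+\phi_\nu'b_\nu'$ for $i=1,2$. So $w_ha=2(a-a')$, and
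\[
\|(2-w_h)e_h\|\le2\|a'\|+4\|a-e_h\|\le8\beta=h .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:III}]
\emph{Step 1: The stopping time.} Let $(v_j)$ be a dense sequence in $E_2$. Starting from $\tau_0=0$ and $\eps_0=1/2$ we construct numbers
\[
0<\eps_n\le h_n\le\eps_{n-1}/2
\]
and stopping times $\tau_n$ with finite spectrum. Note that $\sum_{m>n}h_m\le\eps_n$ for all $n\ge0$.

Write $\tau_{n-1}=\sum_s sS_s$, with spectral projections $S_s\in\qB(E_s)$. Take the scheme of Lemma \ref{lem:bell} for a small $h$, and put
\[
\sigma:=\sum_\nu t_\nu R_\nu+h\Big(\eins-\sum_\nu R_\nu\Big),\qquad
\tau_n:=\sum_sS_s\,(s+\sigma^{[s]}).
\]
Then $\tau_n$ has finite spectrum, $\eins_{\{\tau_n=t\}}\in\qB(E_t)$ for all $t$, and $0\le\tau_n-\tau_{n-1}\le h$. The data
\[
s+t_\nu,\qquad S_sR_\nu^{[s]},\qquad S_sy_{\nu,i}^{[s]},\qquad c_{\nu,i},
\]
indexed by the pairs $(s,\nu)$, form a Bell scheme, which we call the scheme of level $n$. Its Bell operator $w^{(n)}=\sum_sS_sw_h^{[s]}$ tends strongly to $2$ as $h\to0$. So we can fix $h=h_n$ such that
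\begin{equation}\label{eq:wn}
\|(2-w^{(n)})v_j\|\le1/n\qquad(j\le n).
\end{equation}
From now on $t_\nu,R_\nu,y_{\nu,i},c_{\nu,i}$ refer to the scheme of level $n$. Thus $R_\nu\le\eins_{\{\tau_n=t_\nu\}}$. By Lemma \ref{lem:cont}(a) we can fix $\eps_n$ such that
\begin{equation}\label{eq:eps}
\sum_{\nu,i}\ \sup_{0\le r\le2\eps_n}\big\|\big(c_{\nu,i}^{[t_\nu+r]}-c_{\nu,i}^{[t_\nu]}\big)v_j\big\|\le1/n\qquad(j\le n).
\end{equation}

Let $S=\eins_{\{\tau_n=t\}}\in\qB(E_t)$. By induction on $m\ge n$ we have $S\tau_m=S\otimes\rho_m$ for an operator $\rho_m\ge t$ on $E_{1-t}$, because on the range of $S$ every later increment is of the form $\sigma^{[s]}$ with $s\ge t$. Hence the $\tau_m$ commute with each other, and for $m\ge n$ they commute with the operators $R_\nu$ and $y_{\nu,i}$ of level $n$. They increase and converge in norm to an operator $\tau\le1/2$. It is a stopping time, since $\eins_{\{\tau\le t\}}=\inf_m\eins_{\{\tau_m\le t\}}\in\qB(E_t)$. It commutes with all $R_\nu$ and $y_{\nu,i}$, and at level $n$
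\begin{equation}\label{eq:loc}
R_\nu\le\eins_{\{t_\nu\le\tau\le t_\nu+\eps_n\}} .
\end{equation}

\emph{Step 2: Bell operators on $\qL_\tau$.} Let $y$ be one of $R_\nu,y_{\nu,1},y_{\nu,2}$. Define $(\hat yf)(t):=yf(t)$ for $t>t_\nu$ and $(\hat yf)(t):=0$ otherwise. As $y$ commutes with $\tau$, this is a self-adjoint operator on $\qL_\tau$. By \eqref{eq:loc} we have $yQ_t=0$ for $t\le t_\nu$, which implies $\hat y(fx)=(\hat yf)x$. So $\hat y\in M$. The operators $\hat R_\nu$ and $\hat y_{\nu,i}$ of a given level satisfy the same relations as $R_\nu$ and $y_{\nu,i}$. The operators $X(c,\eps)$ commute with $M$. Therefore
\[
\hat w_n:=\sum_{\nu,i}\hat y_{\nu,i}\,X(c_{\nu,i},\eps_n)
\]
is self-adjoint and $\|\hat w_n\|\le2$.

For $t\ge2$ formula \eqref{eq:X} gives
\[
y_{\nu,i}X_t(c_{\nu,i},\eps_n)-y_{\nu,i}c_{\nu,i}^{[t_\nu]}
=\sum_{s\in t+\eps_n\mathbb{Z}}y_{\nu,i}\,\eins_{\{s-\eps_n\le\tau<s\}}\big(c_{\nu,i}^{[s]}-c_{\nu,i}^{[t_\nu]}\big).
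\]
By \eqref{eq:loc} only the two grid points in $(t_\nu,t_\nu+2\eps_n]$ contribute. With \eqref{eq:wn} and \eqref{eq:eps} we obtain
\[
\|(2-\hat w_n)(v_j\cdot g)\|\le\frac3n\,\|g\|\qquad(j\le n,\ g\in L^2(E)).
\]
Hence $\hat w_nf\to2f$ for every $f$ supported in $(2,\infty)$.

\emph{Step 3: No abelian projections.} Suppose that $0\ne p\in M$ is an abelian projection. For every choice of signs $(\pm\hat y_{\nu,1}\pm\hat y_{\nu,2})^2=2\hat R_\nu$, so $\pm\hat y_{\nu,1}\pm\hat y_{\nu,2}\le\sqrt2\,\hat R_\nu$. In the commutative algebra $pMp$ these four inequalities imply
\[
|p\hat y_{\nu,1}p|+|p\hat y_{\nu,2}p|\le\sqrt2\,p\hat R_\nu p .
\]
The $X(c_{\nu,i},\eps_n)$ are self-adjoint contractions commuting with $M$. It follows that
\[
p\hat w_np=\sum_{\nu,i}(p\hat y_{\nu,i}p)\,X(c_{\nu,i},\eps_n)\le\sum_{\nu,i}|p\hat y_{\nu,i}p|\le\sqrt2\,p .
\]
But $p\qL_\tau$ is invariant, so it contains a vector $f$ of norm one supported in $(2,\infty)$. By Step 2 we have $\langle f,\hat w_nf\rangle\to2$, a contradiction.

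The intertwiners of a regular representation form a factor of type I, so $\qL_\tau$ is not regular. In particular it is a proper subspace of $L^2(E)$, and hence the input representation of a process $\bG$. Let $\bK$ be the process with $\qK=\fk=\qL_\tau$. By Theorem \ref{thm:ext}, $\Ext(\bK,\bG)$ is the unit ball of $M$.
\end{proof}

This also completes the proof of Theorem \ref{thm:main}. For a system which violates (4a) we do not determine the full list of von Neumann algebras that occur in this way.

\section{Observability}

Time may again be discrete or continuous. Let $(\qH,V,\fh)$ be an extension with parameter $\Gamma$ and transition operators $Z_t(b)=A_t^*(b\otimes\eins)A_t$. The operator $\Gamma|_\fk=P_\qL|_\fk$ plays the role of the observability map. Following \cite[Section 6]{Go15} we say that $\fk$ is \emph{observable} by the subprocess if this operator is injective. In the applications to asymptotic completeness one needs the property $\qG=\qH$.

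\begin{Theorem}\label{thm:obs}
For every product system the following assertions are equivalent:
\begin{itemize}
\item[(1)] $\qG=\qH$.
\item[(2)] $\Gamma$ is isometric.
\item[(3)] $\Gamma|_\fk$ is isometric.
\end{itemize}
If $V$ is unital then they are also equivalent to each of
\begin{itemize}
\item[(4)] $\Gamma|_\fk$ is bounded below.
\item[(5)] $Z_t(P_\fg)\to\eins_\fh$ strongly as $t\to\infty$.
\end{itemize}
In particular, if $V$ is unital and $\dim\fk<\infty$, they are equivalent to observability.
\end{Theorem}

In discrete time the equivalence of (1) and (2) is \cite[Proposition 1.2]{DG11}, and criterion (5) is in \cite{Go15}.

\begin{proof}
If (1) holds then $\qK\subset\qL$, which gives (2) and hence (3). If (3) holds then $\fk\subset\qL$. So $\fh\subset\qG$, and (1) follows.

Let $V$ be unital. By co-invariance the subspaces $[\fh E_t]$ and $[\fg E_t]$ then increase with $t$, and their unions are dense in $\qH$ and $\qG$ respectively. Hence $Z_t(P_\fg)=P_\fh P_{[\fg E_t]}|_\fh$ converges strongly to $P_\fh P_\qG|_\fh$, which shows (1)$\Leftrightarrow$(5). Clearly (3) implies (4). Finally assume (4). The projection $q:=\eins-P_\qG$ vanishes on $\fg$ and satisfies $\|q\kappa\|^2=\|\kappa\|^2-\|\Gamma\kappa\|^2$ on $\fk$. So $\|q|_\fh\|<1$. Because $q$ is an intertwiner, its restriction to each $[\fh E_t]$ has the same norm. Hence $\|q\|<1$, so $q=0$, which is (1).
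\end{proof}

Remark: In \cite[Theorem 6.3]{Go15} observability is stated to be equivalent to $\qG=\qH$ in general. This is not so, and neither of the two hypotheses in the last sentence of Theorem \ref{thm:obs} can be dropped. Both examples below are in discrete time.

First take $\mathcal{P}=\Cset$, $\fg=\fk=\Cset$ and $A^\qG_1=A^\qK_1=0$. Then $\qK$ and $\qL$ are shifts of multiplicity one. For $\gamma=1/2$ the parameter $\Gamma$ is injective but not isometric.

Second, take $\mathcal{P}=\Cset^3$ and $\fh=\ell^2(\mathbb{N}_0)$, with canonical bases $(\epsilon_k)$ and $(\xi_n)$. Put $\fg=\Cset\xi_0$ and
\[
A_1\xi_0=\xi_0\otimes\epsilon_1,\qquad
A_1\xi_n=\sqrt{2/3}\;\xi_{n+1}\otimes\epsilon_2+\sqrt{1/3}\;\xi_{n-1}\otimes\epsilon_3\quad(n\ge1).
\]
This is an isometry, so the minimal isometric dilation of $A_1^*$ \cite{Po89a} is a unital process. On diagonal operators $Z_1$ is the transition operator of a random walk which drifts to the right and is absorbed at $0$. Therefore $P_\fh P_\qG|_\fh=\lim_t Z_t(P_\fg)$ is diagonal, and its entries are the absorption probabilities $2^{-n}$. It is injective but different from $\eins_\fh$. So $\fk$ is observable although $\qG\ne\qH$.

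\end{document}
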